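\documentclass[12pt]{amsart}

\usepackage{amscd}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\X{{\mathfrak X}}
\def\Gr{\operatorname{Gr}}
\def\Im{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\Pic{\operatorname{Pic}}
\def\NS{\operatorname{NS}}

\begin{document}

\title[Weight-monodromy for threefolds: a short proof]
{A short proof of the weight-monodromy conjecture
for certain threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
T.~Ito proved the weight-monodromy conjecture for threefolds
with a projective strictly semistable model, provided that divisor
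classes span the second cohomology of every component of the
geometric special fiber. We give a short proof of this theorem,
over an arbitrary residue field. The one difficult point is
the injectivity of the monodromy operator on the weight $4$ part
of $H^3$. We observe that the easy case of $H^5$ gives each class
in the kernel a representative which is primitive on the double
surfaces. This representative is zero by the Hodge index theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{SectionIntroduction}

Throughout, $\O_K$ is a complete discrete valuation ring with
fraction field $K$ and residue field $F$, and $l$ is a prime
invertible in $F$. For a proper smooth variety $X$ over $K$,
the group $V = H^w(X_{\overline{K}},\Q_l)$ carries a monodromy
filtration $M$. When $F$ is finite, or when $X$ has strictly
semistable reduction, it also carries a weight filtration $W$
(see \S \ref{SectionFiltration}). The following conjecture goes
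back to Deligne (\cite{HodgeI}).

\begin{conj}[Weight-monodromy conjecture]
\label{WMC}
For every $w$ and $i$, the subspaces $M_i V$ and $W_{w+i} V$ are equal.
\end{conj}

Our purpose is to give a short proof of the following result.

\begin{thm}[Ito, \cite{Ito}, Theorem 1.2]
\label{MainTheorem}
Conjecture \ref{WMC} is true for every proper smooth threefold
$X$ over $K$ admitting a strictly semistable model $\X$
with these two properties.
\begin{enumerate}
\item The $\O_K$-scheme $\X$ is projective.
\item For each irreducible component $X_i$ of the special fiber,
the Picard number of $(X_i)_{\overline{F}}$ equals
$\dim H^2((X_i)_{\overline{F}},\Q_l)$.
\end{enumerate}
\end{thm}

The Picard number of a projective smooth variety $Y$ over
$\overline{F}$ is the rank of its N\'eron-Severi group $\NS(Y)$.
The Kummer sequence gives an injection
\begin{equation}
\label{CycleMap}
\NS(Y) \otimes_{\Z} \Q_l \hookrightarrow H^2(Y,\Q_l(1)),
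\end{equation}
so condition (2) says that $H^2$ of each $(X_i)_{\overline{F}}$
is spanned by divisor classes.

Other known cases of Conjecture \ref{WMC} include the following.
\begin{enumerate}
\item Curves and abelian varieties (\cite{SGA7}, IX),
and surfaces (\cite{RZ}, \cite{deJong}).
\item Varieties over fields $K$ of equal characteristic
(\cite{Steenbrink}, \cite{MSaito1}, \cite{WeilII}, \cite{ItoEqual}).
\item Over $p$-adic fields, varieties uniformized by Drinfeld spaces
(\cite{ItoUnif}) and set-theoretic complete intersections in
projective smooth toric varieties (\cite{Scholze}).
\end{enumerate}
The recent preprint \cite{Nakkajima} treats special fibers which lift
to characteristic $0$ as projective log schemes.

We know of two earlier routes to Theorem \ref{MainTheorem}.
Both use the weight spectral sequence of Rapoport-Zink, and both
adapt the Hodge-theoretic argument of \cite{MSaito1}, \S 4.
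Ito takes the Lefschetz decompositions on the components and
on the double surfaces, and uses them to filter the images of
six restriction and Gysin maps. He compares the dimensions of the
graded pieces, and applies the Hodge index theorem on both kinds of
strata to construct an orthogonal splitting
(\cite{Ito}, Lemma 4.3 and Claims 4.4--4.7).
M.~Saito proves, for finite $F$, a criterion in terms of the
nondegeneracy of certain pairings
(\cite{MSaito2}, Theorem 0.3 and 2.7).
Its proof uses the same filtrations, a theory of graded and bigraded
modules of Lefschetz type, and the conjecture for a hyperplane
section. That criterion is the earlier work closest to ours:
for finite $F$, it yields Theorem \ref{MainTheorem} when combined with
Lemma \ref{Positivity} below and the case of surfaces.

Our contribution is to replace this linear algebra by one observation.
Let $N$ be the monodromy operator and $L$ the hyperplane class.
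The essential task is to show that a class $\xi \in \Gr^W_4 H^3$ with
$N\xi = 0$ is zero. Now $N$ also kills $L\xi \in \Gr^W_6 H^5$.
The conjecture for $H^5$ is easy, being dual to that for $H^1$,
and it gives $L\xi = 0$. After subtracting a suitable boundary,
we can then represent $\xi$ by a \emph{primitive} class on the double
surfaces, and the Hodge index theorem shows that this class is zero.
No Lefschetz decomposition, auxiliary filtration or splitting occurs.
The hard Lefschetz theorem is used once, on the generic fiber, and
the Hodge index theorem once, on the double surfaces.

The other ideas in the proof are known. The positivity arguments for
$H^0$ and $H^1$ of the strata are due to Rapoport-Zink
(\cite{RZ}, 2.13). The reduction to injectivity by hard Lefschetz on
the generic fiber, and the idea of treating the middle degree with
the help of the other degrees, are in \cite{MSaito2}, 1.6 and \S 2.
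Combining condition (2) with the Hodge index theorem is Ito's idea.
We prove all that we need of these. In particular, we do not quote
the conjecture for curves or surfaces. We do not consider
the $p$-adic analogue in \cite{Ito}, \S 5.

\section{Monodromy filtration and weight filtration}
\label{SectionFiltration}

We need the filtrations only in the following situation.

\begin{defn}
A \emph{strictly semistable model} of $X$ is a regular, proper and
flat $\O_K$-scheme $\X$ with generic fiber $X$, whose special fiber
is a reduced simple normal crossing divisor $X_1 \cup \dots \cup X_m$
with all strata $X_I = \bigcap_{i \in I} X_i$ ($I \neq \emptyset$)
smooth over $F$.
\end{defn}

Suppose that such a model is given. We fix an isomorphism
$\Z_l(1) \cong \Z_l$ and drop all Tate twists.

\subsection{Monodromy filtration}

The inertia group of $K$ acts unipotently on $V$, through its quotient
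$\Z_l(1)$ (\cite{RZ}). Let $N$ be the logarithm of the action of the
chosen generator. Then $M$ is the unique finite increasing filtration
such that $N(M_i V) \subset M_{i-2} V$ for all $i$ and
$N^r : \Gr^M_r V \to \Gr^M_{-r} V$ is bijective for all $r \geq 1$
(\cite{WeilII}, 1.6.1).

\subsection{Weight filtration}

The filtration $W$ is the one induced on $V$ by the spectral sequence
of \S \ref{SectionSpectral}, indexed so that
$\Gr^W_j V = E_\infty^{w-j,\,j}$. When $F$ is finite,
the Weil conjectures show that it is the filtration by Frobenius weights.

\section{Weight spectral sequences}
\label{SectionSpectral}

From now on $X$ has dimension $3$ and $\X$ is projective. Put
$$ Y_j = \coprod_{|I| = j} (X_I)_{\overline{F}} \qquad (j \geq 1). $$
This is a projective smooth $\overline{F}$-scheme of pure dimension
$4-j$, possibly empty. All cohomology has coefficients in $\Q_l$,
and $\int$ denotes the sum of the trace maps of the connected components.
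The alternating sums of restriction maps and of Gysin maps,
formed with the same \v{C}ech signs, are denoted by
$$ \rho : H^s(Y_j) \to H^s(Y_{j+1}), \qquad
   \tau : H^s(Y_{j+1}) \to H^{s+2}(Y_j). $$
By the projection formula,
\begin{equation}
\label{Adjoint}
\int \rho a \cup b = \int a \cup \tau b .
\end{equation}
The weight spectral sequence of Rapoport-Zink is
$$ E_1^{-r,\,w+r} = \bigoplus_{k \geq \max\{0,-r\}}
   H^{w-r-2k}(Y_{2k+r+1}) \ \Longrightarrow \ H^w(X_{\overline{K}}). $$
We write
$$ G^w_r = E_2^{-r,\,w+r} $$
and use the following standard properties.
For (a) and (b), see \cite{RZ}, 2.10, or \cite{TSaito}, \S 2.2,
whose signs we follow.

\begin{enumerate}
\item[(a)] The differential $d_1$ is $\rho + \tau$ on each summand,
a term being dropped if its target does not occur.
We have $\rho^2 = 0$ and $\tau^2 = 0$, and
$\tau\rho = -\rho\tau$ on $H^*(Y_j)$ for $j \geq 2$.

\item[(b)] We have $N(W_i) \subset W_{i-2}$. The map induced on graded
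pieces comes from the map $N : E_1^{i,j} \to E_1^{i+2,\,j-2}$ which is
the identity on the summands common to both sides and zero on the others.
In particular, $N^r : E_1^{-r,\,w+r} \to E_1^{r,\,w-r}$ is the identity.

\item[(c)] The spectral sequence degenerates at $E_2$, for any $F$
(\cite{Nakayama}, Theorem 0.1). Thus
$G^w_r = \Gr^W_{w+r} H^w(X_{\overline{K}})$.

\item[(d)] Poincar\'e duality on the $Y_j$ makes $E_1^{i,j}$ dual to
$E_1^{-i,\,6-j}$. By (a), (b) and \eqref{Adjoint}, it follows that
$G^w_r$ is dual to $G^{6-w}_{-r}$, and that
$N^r : G^{6-w}_r \to G^{6-w}_{-r}$ is the transpose of
$N^r : G^w_r \to G^w_{-r}$.

\item[(e)] Fix a very ample line bundle on $\X$, and let $L$ denote
cup product with its first Chern class, on $X_{\overline{K}}$ and on
the $Y_j$. It commutes with $\rho$, $\tau$ and $N$.
We have $L(W_i) \subset W_{i+2}$, and the resulting map
$G^w_r \to G^{w+2}_r$ is induced by $L$ on the summands of $E_1$.
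(The spectral sequence comes from a filtration of the complex of nearby
cycles on $\X_{\overline{F}}$, and a class in $H^2(\X_{\overline{F}})$
acts functorially on the hypercohomology of complexes on
$\X_{\overline{F}}$.)
\end{enumerate}

\section{Proof of Theorem \ref{MainTheorem}}
\label{SectionProof}

By (b), (c) and the uniqueness of $M$, Theorem \ref{MainTheorem}
amounts to the following statement.

\begin{prop}
\label{MainProp}
Under the hypotheses of Theorem \ref{MainTheorem}, the map
$N^r : G^w_r \to G^w_{-r}$ is bijective for all $w$ and all $r \geq 1$.
\end{prop}

All the positivity we need is contained in one lemma,
which is proved at the end of the section.

\begin{lem}
\label{Positivity}
Under the same hypotheses, let $j \geq 2$ and $0 \leq s \leq d = 4-j$.
The pairing $\langle u,v \rangle = \int L^{d-s} u \cup v$ is
nondegenerate on
$$ U = \Im \rho \cap \Ker L^{d-s+1} \subset H^s(Y_j). $$
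Consequently, $\tau$ is injective on $U$.
\end{lem}

Note that for $s \leq 1$ we simply have $U = \Im \rho$,
since $H^{2d-s+2}(Y_j) = 0$.

\begin{proof}[Proof of Proposition \ref{MainProp}]
\emph{Step 1. Let $w \leq 3$. If $N^r : G^w_r \to G^w_{-r}$ is injective
for all $r \geq 1$, then the proposition holds in degrees $w$ and $6-w$.}

The hard Lefschetz theorem (\cite{WeilII}, 4.1.1) says that
$L^{3-w} : H^w(X_{\overline{K}}) \to H^{6-w}(X_{\overline{K}})$
is bijective. It maps $W_{w-1}$ into $W_{5-w}$ by (e).
Using (c) and (d), we get
$$ \sum_{r \geq 1} \dim G^w_{-r}
   \ \leq\ \sum_{r \geq 1} \dim G^{6-w}_{-r}
   \ =\ \sum_{r \geq 1} \dim G^w_r . $$
So the injections $G^w_r \to G^w_{-r}$ are all bijective.
Their transposes are the maps in degree $6-w$.

\medskip

\emph{Step 2. The map $N^r : G^w_r \to G^w_{-r}$ is injective if
$w \leq 3$, $r \geq 1$ and $(w,r) \neq (3,1)$.}

If $r > w$, the source is zero. Otherwise $s = w-r$ is $0$ or $1$, and
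$$ E_1^{-r-1,\,w+r} = 0, \qquad
   E_1^{-r,\,w+r} = H^s(Y_{r+1}) = E_1^{r,\,s}, \qquad
   E_1^{r-1,\,s} = H^s(Y_r). $$
Hence $G^w_r \subset \Ker \tau \subset H^s(Y_{r+1})$ and
$G^w_{-r} \subset H^s(Y_{r+1}) / \Im \rho$.
Since $N^r$ is induced by the identity, its kernel lies in
$\Ker \tau \cap \Im \rho$, which is zero by Lemma \ref{Positivity}.

Steps 1 and 2 prove the proposition for all $w \neq 3$.
In particular, $N$ is injective on $G^5_1$.

\medskip

\emph{Step 3. The map $N : G^3_1 \to G^3_{-1}$ is injective.}

Write $A,B,C,D$ for $Y_1,Y_2,Y_3,Y_4$. The groups $G^3_1$ and $G^3_{-1}$
are the middle cohomology groups of the upper and the lower row of
$$
\begin{CD}
H^0(C) @>>> H^2(B) \oplus H^0(D) @>>> H^4(A) \oplus H^2(C) \\
@. @VV{N = \mathrm{id}}V @. \\
H^2(A) \oplus H^0(C) @>>> H^2(B) \oplus H^0(D) @>>> H^2(C).
\end{CD}
$$
The upper maps are $c \mapsto (\tau c, \rho c)$ and
$(x,z) \mapsto (\tau x, \rho x + \tau z)$.
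The first lower map is $(a,c) \mapsto (\rho a + \tau c, \rho c)$.

Let $\xi \in G^3_1$ with $N\xi = 0$. A cycle representing $\xi$ then
has the form $(\rho a + \tau c, \rho c)$. Subtracting the boundary
$(\tau c, \rho c)$, we obtain a representative
\begin{equation}
\label{Representative}
(x,0) \quad \text{with} \quad x \in \Im \rho, \quad \tau x = 0 .
\end{equation}

We now arrange that $Lx = 0$. We have $NL\xi = LN\xi = 0$, and $N$ is
injective on $G^5_1$, so $L\xi = 0$. As
$G^5_1 \subset H^4(B) / \tau H^2(C)$, this means that
$Lx = \tau y$ for some $y \in H^2(C)$.
By Lemma \ref{Positivity} for $H^0(C)$, there is $b \in H^0(B)$ with
$$ \int L \rho b \cup u = \int y \cup u
   \qquad \text{for all } u \in \rho H^0(B). $$
By \eqref{Adjoint} and Poincar\'e duality on $B$, this gives
$\tau L \rho b = \tau y$, that is, $L \tau \rho b = Lx$.
The boundary of $\rho b \in H^0(C)$ is
$(\tau\rho b, 0) = (-\rho\tau b, 0)$.
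Replacing $x$ by $x - \tau\rho b$ therefore preserves both $\xi$
and \eqref{Representative}, and makes $Lx = 0$.

Now $x \in \Im \rho \cap \Ker L$ and $\tau x = 0$.
Lemma \ref{Positivity} for $H^2(B)$ gives $x = 0$, so $\xi = 0$.
By Steps 1 and 2, the proposition also holds for $w = 3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Positivity}]
If $\tau x = 0$, then
$\langle \rho a, x \rangle = \int L^{d-s} a \cup \tau x = 0$
for all $a \in H^s(Y_{j-1})$, so $x$ is orthogonal to $U$.
Thus the second assertion follows from the first, for which
there are three cases.

\medskip

\emph{The case $s = 0$.}
In the bases given by the connected components, $\rho$ has an integer
matrix, so $U$ is defined over $\Q$. The pairing is diagonal, and its
entries are the degrees of the components of $Y_j$. It is therefore
positive definite on the rational points of $U$.

\medskip

\emph{The case $s = 1$.}
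Let $Z = Y_j$ if $d = 1$, and let $Z$ be a smooth hyperplane section of
$Y_j$ if $d = 2$. By the weak Lefschetz theorem, $H^1(Y_j)$ injects into
$H^1(Z)$, and $\langle\ ,\ \rangle$ is the restriction of the cup
product pairing of $Z$.
The Kummer sequence identifies $H^1$ of a projective smooth variety,
functorially, with the rational Tate module $V_l$ of its Picard variety.
Hence $H^1(Z) = V_l J$, where $J$ is the product of the Jacobians of the
components of $Z$. Moreover $U = V_l P$, where the abelian subvariety
$P \subset J$ is the image of
$$ \Pic^0(Y_{j-1})_{\mathrm{red}} \xrightarrow{\ \rho\ }
   \Pic^0(Y_j)_{\mathrm{red}} \longrightarrow J . $$
Up to sign, the cup product on $H^1(Z)$ is the Weil pairing of the
principal polarization of $J$ (\cite{SGA4h}, Dualit\'e, \S 3).
Its restriction to $V_l P$ is the Weil pairing of the induced
polarization of $P$. This is nondegenerate, because a polarization
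is an isogeny.

\medskip

\emph{The case $s = 2$.}
Here $j = d = 2$. By condition (2) of Theorem \ref{MainTheorem},
$\Im \rho$ is spanned by divisor classes. In view of \eqref{CycleMap},
$\Im \rho = S \otimes_{\Q} \Q_l$ for a subspace
$S \subset \NS(Y_2) \otimes \Q$.
On $S$, the map $L$ records the degree of a divisor on each connected
component of $Y_2$, so it is defined over $\Q$.
Thus $U = S_0 \otimes_{\Q} \Q_l$, where $S_0 \subset S$ consists of the
classes of degree $0$ on every component.
The Hodge index theorem says that, on a connected projective smooth
surface, the intersection form is negative definite on the orthogonal
complement of an ample class in $\NS \otimes\, \Q$
(\cite{Fulton}, Example 15.2.4 and 19.3.1).
Summing over the components, we see that $\langle\ ,\ \rangle$ is
negative definite on $S_0$, and hence nondegenerate on $U$.
\end{proof}

This completes the proof of Theorem \ref{MainTheorem}.

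\begin{rem}
Condition (2) entered only in the case $s = 2$ of Lemma \ref{Positivity},
where it is enough that the image of $\rho : H^2(Y_1) \to H^2(Y_2)$
be spanned by divisor classes.
\end{rem}

\begin{rem}
The hard Lefschetz theorem in Step 1 also supplies the surjectivity of
$N : G^2_1 \to G^2_{-1}$. As M.~Saito points out (\cite{MSaito2}, 2.7),
polarizations of Picard varieties do not give this directly.
His proof of it also passes through the generic fiber.
\end{rem}

\end{document}
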